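\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\Ch}{\mathcal C}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Relaxation in a nonlinear double well]{Relaxation of the beating motion in a double well with concentrated cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the one-dimensional Schr\"odinger equation with a symmetric double well potential and a cubic nonlinearity concentrated in the two wells. For two point wells, at any distance, we prove that every solution bounded in $H^1$ splits, as $t\to+\infty$, into a single stationary state and a free wave. For general compactly supported wells the same holds below an explicit energy threshold, which cannot be dropped. No smallness, genericity or Fermi golden rule is assumed. As a consequence, in the semiclassical regime the beating motion is eventually destroyed however weak the nonlinearity is, contrary to the prediction of the two-level approximation. The main obstacle is the infinite family of modes trapped between the wells. We remove it by means of a blow-up analysis in complex time and of the sparsity of the sums of two squares.
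\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation
\begin{equation}\label{intro}
i\hbar\dot\psi=H_0\psi+\epsilon\, g(x)|\psi|^2\psi,\qquad H_0=-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}+V,
\end{equation}
with a symmetric double well $V$, is a basic model for condensates and for chiral molecules. When $\epsilon=0$, a state prepared in one well beats between the two wells forever. The central question is what becomes of this motion when $\epsilon\ne0$.

For $g=1$, Sacchetti \cite{S} proved that on the time scale of the beating period the solution follows an integrable two-level system (see \cite{GMS} for a nonlocal nonlinearity). Apart from equilibria and separatrices, the orbits of that system oscillate forever. A single-well state keeps visiting both wells if the nonlinearity is below a critical value, and it oscillates on one side otherwise. The reduction was later justified on longer, but finite, time intervals \cite{BS,MW,GMW}.

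If $H_0$ has continuous spectrum, one expects this picture to fail for $t\to\infty$, because high harmonics of the beating frequency should radiate. Radiation damping is known for small solutions \cite{SW,CM}. These results assume a nonlinear Fermi golden rule, and they require the nonlinearity to be negligible with respect to the splitting of the eigenvalues, so they do not reach the regime of \cite{S}.

Here we determine the behavior for $t\to\infty$ when the nonlinearity is concentrated at the bottoms $\pm a$ of the wells, that is, when $g=\delta_{-a}+\delta_a$. Such models were studied in \cite{AT} and derived from (\ref{intro}) in \cite{CFNT}; see the review \cite{Te}, and \cite{BKKS} for asymptotic stability with one center. The suppression of the beating motion by two nonlinear point wells was investigated numerically in \cite{CFN}. Our main result (Theorem \ref{main}) is the resolution
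\[
\psi(t)=e^{i\theta(t)}\varphi+\text{free wave}+o(1),
\]
where $\varphi$ is one fixed stationary state. For point wells it holds for every solution bounded in $H^1$, hence for all finite energy solutions if $\epsilon>0$. For smooth semiclassical wells it holds for all states prepared on the two lowest eigenvectors (Theorem \ref{beat}). Thus, at infinite time, the critical nonlinearity for the destruction of the beating motion is zero. We obtain no rate of convergence, and the case $g=1$ is not covered.

The closest earlier results are the global attraction theorems of A.~I.~Komech and A.~A.~Komech for the Klein--Gordon field coupled to one \cite{KK1} or several \cite{KK2} oscillators. We follow their general plan: limit trajectories do not radiate, and the Titchmarsh convolution theorem reduces a compact time spectrum to a point. For the Schr\"odinger equation the spectral gap is a half-line, so compactness is missing; this is listed as an open problem in \cite{KK3,KKo}. With two wells there is a second and more serious difficulty. The Dirichlet modes of $(-a,a)$ have frequencies in the continuous spectrum, and they can be excited without any radiation. In \cite{KK2} they are kept out of reach by assuming that the oscillators are close to each other. This cannot work with an unbounded gap, and most of our proof is devoted to these modes.

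The plan of the paper is the following.

In Section 2 we state the assumptions and collect the classical tools.

In Section 3 we recall the existence theory and show that limit trajectories do not radiate.

In Section 4 we continue a non-radiating solution to complex times, up to the line of convergence of the Dirichlet series formed by its trapped modes.

In Section 5 we show that this series converges everywhere, and we deduce the rigidity of non-radiating solutions (Theorem \ref{rigid}).

In Section 6 we prove the relaxation to a stationary state (Theorem \ref{main}).

In Section 7 we apply it to the beating motion (Theorem \ref{beat}).

\section{Assumptions and preliminary results}

Until Section 7 we take $\hbar=2m=1$. Let $a>0$, $x_1=-a$, $x_2=a$, and let $\delta_j$ be the Dirac mass at $x_j$. For real $\epsilon\neq0$ we consider
\begin{equation}\label{eq}
i\dot\psi=H_0\psi+\epsilon\sum_{j=1}^2|\psi(t,x_j)|^2\psi(t,x_j)\,\delta_j,\qquad \psi(0)=\psi^0\in H^1(\R),
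\end{equation}
as an equality in $H^{-1}$. A \emph{stationary state} with frequency $E\in\R$ is a function $\varphi\in H^1$ such that $e^{-iEt}\varphi$ is a solution. We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|$ for the maximum norm of $\C^2$. The positive constants $c,C$ may depend on the solution under consideration.

\subsection{Assumptions on the potential}

\begin{hypothesis}\label{h1}
$H_0=-d^2/dx^2+V+\gamma(\delta_1+\delta_2)$, where $\gamma\in\R$ and $V$ is real, even, bounded and compactly supported.
\end{hypothesis}

This is assumed throughout. The operator $H_0$ has finitely many simple negative eigenvalues, and it is purely absolutely continuous on $[0,\infty)$.

Let $H_D$ be the operator $-d^2/dx^2+V$ with Dirichlet conditions at $\pm a$, and let
\[
\mu_*=\inf\sigma(H_D)\le0 .
\]
The two half-line parts of $H_D$ are mirror images of each other, and they have the same type of spectrum as $H_0$. The part on $(-a,a)$ has simple eigenvalues (see \cite{PT})
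\begin{equation}\label{mu}
\mu_n=\nu n^2+\bar V+o(1),\qquad \nu=\Big(\frac{\pi}{2a}\Big)^2,\quad \bar V=\frac1{2a}\int_{-a}^aV\,dx .
\end{equation}
Its eigenfunctions are alternately even and odd. We call them \emph{trapped modes}.

We denote by $\mathcal Z$ the span of the eigenfunctions of $H_0$ which vanish at $\pm a$. These do not feel the nonlinearity. They are also eigenfunctions of $H_D$, so $\mathcal Z=\{0\}$ if $\mu_*=0$.

\subsection{Assumptions on the solution} Let
\[
\En(\psi)=\langle\psi,H_0\psi\rangle+\frac\epsilon2\sum_j|\psi(x_j)|^4,\qquad
\Ch(\psi)=\langle\psi,H_0\psi\rangle+\epsilon\sum_j|\psi(x_j)|^4 .
\]

\begin{hypothesis}\label{h2}
The solution $\psi$ is defined and bounded in $H^1$ for $t\ge0$, and one of the following holds:
\begin{itemize}
\item[{\it i.}] $\mu_*=0$;
\item[{\it ii.}] $\psi^0\perp\mathcal Z$ and $\limsup_{t\to+\infty}\Ch(\psi(t))<\mu_*\|\psi^0\|^2$.
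\end{itemize}
\end{hypothesis}

Condition {\it i} holds for all $a$ and $\gamma$ if $V\ge0$. In particular it holds for the double delta well $V=0$, $\gamma<0$.

\subsection{Two kernels} Let $M(\omega)$ be the matrix with entries $(H_0+\omega)^{-1}(x_j,x_k)$. It is the Laplace transform of the matrix $K(s)$ with entries $e^{-sH_0}(x_j,x_k)$.

\begin{lemma}\label{ker}
There is a matrix function $J$, holomorphic like $K$ for $\re s>0$, such that $\int_0^sJ(s-s')K(s')\,ds'=I$. In every sector $|\arg s|\le\theta<\pi/2$ and for every $N$,
\begin{gather*}
K(s)=(4\pi s)^{-1/2}I+O(e^{C|s|}),\qquad J(s)=2(\pi s)^{-1/2}I+O(e^{C|s|}),\\
K_{12}(s)=K_{21}(s)=O(|s|^Ne^{C|s|}).
\end{gather*}
\end{lemma}

\begin{proof}
The matrix $M(\omega)$ is positive definite for large real $\omega$, and its imaginary part is definite for non-real $\omega$. Hence it is holomorphic and invertible off a half-line $(-\infty,\omega_0]$. The potential is a finite measure, so the Born series built on $e^{-\sqrt\omega|x-y|}/2\sqrt\omega$ gives
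\[
M(\omega)=\frac{I}{2\sqrt\omega}+O(|\omega|^{-1}),\qquad M_{12}(\omega)=O(e^{-2a\re\sqrt\omega})
\]
as $\omega\to\infty$ in any sector $|\arg\omega|\le\theta'<\pi$. Define $J$ as the inverse Laplace transform of $(\omega M(\omega))^{-1}=2\omega^{-1/2}I+O(|\omega|^{-1})$. Inversion along a Hankel contour turns $O(|\omega|^{-\alpha})$ into $O(|s|^{\alpha-1}e^{C|s|})$, and the lemma follows.
\end{proof}

\subsection{Classical tools} Let $f(t)$ be bounded and continuous, with values in a Hilbert space. For $\chi\in C_c^\infty(\R)$ let $\chi(D)$ be the convolution operator such that $\chi(D)e^{-iEt}=\chi(E)e^{-iEt}$. The \emph{spectrum} $\Sp f$ is the support of the Fourier transform, normalized by $\Sp e^{-iEt}=\{E\}$. We often use the variable $z=-it$, in which $e^{-iEt}=e^{Ez}$. A function which is bounded and holomorphic in a vertical strip has the same spectrum on all the vertical lines of the strip. We shall use the following facts.

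\begin{itemize}
\item[(T1)] If $\Sp f\subset(-\infty,\Omega]$, then $f$ extends holomorphically to $\re z>0$, with $|f(z)|\le e^{\Omega\re z}\sup_{i\R}|f|$. If $\Sp f\subset\{E\}$, then $f=e^{Ez}f(0)$.

\item[(T2)] (Titchmarsh; \cite[Theorem 4.3.3]{Ho}.) If the scalar functions $f_1,f_2\not\equiv0$ have compact spectra, then $\inf\Sp(f_1f_2)=\inf\Sp f_1+\inf\Sp f_2$.

\item[(T3)] (Krein; \cite[Lecture 16]{Le}.) Suppose that an entire function is a quotient of bounded holomorphic functions in each half-plane $\pm\re z>0$. Then it has exponential type. If it is also bounded on $i\R$, its spectrum is therefore compact.

\item[(T4)] (Fabry--P\'olya; \cite[Theorem XXIX]{Lv}.) Let $\lambda_n/n\to\infty$ and $\lambda_{n+1}-\lambda_n\ge c>0$. If $\sum a_ne^{\lambda_nz}$ has a finite abscissa of convergence, then every point of its line of convergence is singular.

\item[(T5)] (Montgomery--Vaughan \cite{MV}.) For distinct real $\lambda_n$ and any interval $I$,
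\[
\Big|\int_I\Big|\sum a_ne^{i\lambda_ny}\Big|^2dy-|I|\sum|a_n|^2\Big|\le3\pi\sum\frac{|a_n|^2}{\min_{l\ne n}|\lambda_l-\lambda_n|}.
\]
\end{itemize}

\section{Global existence and limit trajectories}

The following result is standard (compare \cite{AT}).

\begin{theorem}\label{exist}
Problem (\ref{eq}) has a unique maximal solution, continuous with values in $H^1$. It conserves $\|\psi\|$ and $\En(\psi)$. It is global and bounded in $H^1$ if $\epsilon>0$ or if $|\epsilon|\,\|\psi^0\|^2<1$.
\end{theorem}

\begin{proof}
We recall the argument. By the free Duhamel formula, the difference $r$ of two solutions in $L^\infty_tH^1$ with the same data satisfies $\|r(t)\|_\infty\le C\int_0^t(t-s)^{-1/2}\|r(s)\|_\infty ds$. This gives uniqueness.

Next, mollify $\delta_j$ in the quartic part of $\En$. The resulting Hamiltonian equations are globally well posed in $H^1$. The quartic part is controlled by the $L^\infty$ norm, and a solution is H\"older continuous in time with values in $L^\infty$, with a constant depending only on its $H^1$ bound. Energy conservation then gives a uniform $H^1$ bound, on a time interval depending only on $\|\psi^0\|_{H^1}$. A weak limit solves (\ref{eq}), conserves $\|\psi\|$, and has energy at most $\En(\psi^0)$. Uniqueness and time reversal give the conservation of $\En$, and hence continuity in $H^1$. The last assertion follows from $\|\psi\|_\infty^2\le\|\psi\|\,\|\psi'\|$.
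\end{proof}

We call \emph{non-radiating} a solution $\beta\in L^\infty(\R,H^1)$ of the equation in (\ref{eq}) such that
\[
\Sp\beta(\cdot,x)\subset(-\infty,0]\qquad\text{for all }|x|\ge a .
\]
The next lemma adapts an argument of \cite{KK1}.

\begin{lemma}\label{limit}
Let $\psi$ be a solution bounded in $H^1$ for $t\ge0$. Every sequence $t_k\to+\infty$ has a subsequence along which $\psi(t_k+t,x)$ converges to a non-radiating solution $\beta(t,x)$. The convergence is locally uniform in $(t,x)$, and weak in $H^1$ for each $t$.
\end{lemma}

\begin{proof}
The solution $\psi$ is bounded in $H^1$ and Lipschitz in $H^{-1}$. Ascoli's theorem gives the convergence, and the limit is a solution.

Let $w=\psi-e^{-itH_0}\psi^0$ for $t\ge0$, and $w=0$ for $t<0$. For $\lambda=E+i\eta$, $0<\eta\le1$, let $\tilde w(\lambda)=\int e^{i\lambda t}w\,dt$. By Plancherel's theorem $\int\|\tilde w(E+i\eta)\|^2dE\le C/\eta$. On $(a,\infty)$ the function $\tilde w(\lambda)$ is an $L^2$ solution of $-f''+Vf=\lambda f$. Hence it is a multiple of the Jost solution, which equals $e^{i\sqrt\lambda x}$ for large $x$. For $E$ in a compact interval $I\subset(0,\infty)$, the Jost solution is uniformly bounded on $[a,\infty)$ and its squared $L^2$ norm there is at least $c/\eta$. Therefore, for $x\ge a$,
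\[
\int_I|\tilde w(E+i\eta,x)|^2dE\le C\eta\int_I\|\tilde w(E+i\eta)\|^2dE\le C .
\]
So the Fourier transform of $w(\cdot,x)$ belongs to $L^2_{loc}(0,\infty)$.

Let $\chi\in C_c^\infty(0,\infty)$. By the Riemann--Lebesgue lemma, $\chi(D)w(t,x)\to0$ as $t\to\infty$. Moreover $e^{-itH_0}\chi(H_0)\psi^0\to0$ weakly in $H^1$. Thus $\chi(D)\beta(\cdot,x)=0$. The case $x\le-a$ is symmetric.
\end{proof}

\section{Non-radiating solutions in complex time}

In Sections 4 and 5, $\beta$ is a fixed non-radiating solution. For $z\in i\R$ we set
\[
u_j(z)=\beta(iz,x_j),\qquad v_j(z)=\overline{u_j(-\bar z)},\qquad q_j=\epsilon u_j^2v_j,\qquad p_j=\epsilon u_jv_j^2 .
\]
We write $u=(u_1,u_2)$, and so on. These relations persist under analytic continuation, and they imply
\begin{equation}\label{square}
q_j^2=\epsilon u_j^3p_j .
\end{equation}
By (T1), $u$ is bounded and holomorphic for $\re z>0$, and $v$ for $\re z<0$. We have $\Sp v_j=-\Sp u_j$. On $i\R$ the function $\Phi(z)=\overline{\beta(iz)}$ satisfies
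\begin{equation}\label{heat}
\Phi'=-H_0\Phi-\sum_jp_j\delta_j,\qquad \Phi(z)(x_j)=v_j(z).
\end{equation}
This is a forward heat equation in the direction of increasing $\re z$. Our aim is to continue $v$ to the whole plane.

\begin{lemma}\label{strip}
There is $h_0>0$ such that $v$ is bounded and holomorphic for $\re z<h_0$, and $u$ for $\re z>-h_0$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\chi\in C_c^\infty$ be equal to $1-\vartheta$ on $[-1,\infty)$. For large $\Omega$ put $m(\omega)=-\vartheta(\omega/\Omega)M(\omega)$. By Cauchy's estimates $M^{(k)}(\omega)=O(\omega^{-1/2-k})$. A dyadic decomposition then shows that $m(D)$ is the convolution with a kernel of $L^1$ norm $O(\Omega^{-1/2})$. Since $\Sp v\subset[0,\infty)$, the Fourier transform of (\ref{heat}) gives
\[
v=\chi(D/\Omega)v+m(D)\big(\epsilon u_jv_j^2\big)_{j=1,2}\qquad\text{on }i\R .
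\]
We regard this as an equation for $v$, with $u$ given. On the strip $0\le\re z\le1/\Omega$, both $u$ and $\chi(D/\Omega)v$ are bounded uniformly in $\Omega$, by (T1). Consider the bounded continuous functions on this strip which are holomorphic inside. For large $\Omega$, the right-hand side is a contraction on a large fixed ball of this space. It is also a contraction on the corresponding ball of functions on $i\R$, so the fixed point equals $v$ on $i\R$. Morera's theorem concludes the proof.
\end{proof}

For $z_0\in i\R$ let $f_j(z)=\big(e^{-(z-z_0)H_0}\Phi(z_0)\big)(x_j)$. This function is holomorphic for $\re z>0$, and $|f(z)|\le Ce^{C\re z}$ uniformly in $z_0$.

\begin{lemma}\label{volterra}
For $0<\re z<h_0$ we have, integrating along segments,
\begin{align}
v(z)&=f(z)-\int_{z_0}^zK(z-s)p(s)\,ds,\label{V1}\\
p(z)&=\frac d{dz}\int_{z_0}^zJ(z-s)\big(f(s)-v(s)\big)\,ds.\label{V2}
\end{align}
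Both identities persist along any segment from $z_0$ along which $v$ continues analytically.
\end{lemma}

\begin{proof}
The $H^{-1}$-valued function
\[
\Psi(z)=e^{-(z-z_0)H_0}\Phi(z_0)-\int_{z_0}^ze^{-(z-s)H_0}\sum_jp_j(s)\delta_j\,ds
\]
is holomorphic in the strip and continuous up to $i\R$, where it equals $\Phi$. It solves the differential equation in (\ref{heat}). By that equation, its convolution in $\im z$ with a test function is continuous up to $i\R$ with values in $H^1$. The traces of this convolution at $x_j$ agree on $i\R$ with the same convolution of $v_j$, and so they agree in the strip. This proves (\ref{V1}). Convolution with $J$ and differentiation give (\ref{V2}). The last assertion follows by analyticity.
\end{proof}

From now on, sums over $n$ run over the indices such that $\mu_n>0$.

\begin{lemma}\label{trapped}
There is a decomposition
\[
q_j=A_j+\Lambda_j,\qquad\Lambda_j(z)=\sum_nc_{j,n}e^{\mu_nz},\qquad|c_{1,n}|=|c_{2,n}|,
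\]
where $A_j$ is bounded and holomorphic for $\re z>0$. The two series converge absolutely for $\re z<h$, where $h\in[h_0,\infty]$ is their common abscissa of convergence. The function $v$ is holomorphic for $\re z<h$, and $u$ for $\re z>-h$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$. Then $\chi(D)\beta$ vanishes for $|x|\ge a$ and solves the linear Dirichlet problem in $(-a,a)$. Hence $\chi(D)\beta=\sum\chi(\mu_n)e^{-i\mu_nt}w_n$, where $w_n$ is a multiple of the $n$-th trapped mode and does not depend on $\chi$. By the equation, $\chi(D)q_j=\sum\chi(\mu_n)c_{j,n}e^{\mu_nz}$, where $c_{j,n}$ is the jump of $w_n'$ at $x_j$. Parity gives $|c_{1,n}|=|c_{2,n}|$.

Apply translates of one narrow cutoff to $q_j$ on a line $\re z=\eta\in(0,h_0)$. We obtain $|c_{j,n}|\le Ce^{-\mu_n\eta}$, so $h\ge h_0$. By (\ref{mu}), the abscissas of convergence and of absolute convergence coincide. The function $A_j=q_j-\Lambda_j$ has spectrum in $(-\infty,0]$, and (T1) applies.

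Now either $v_j\equiv0$, or $v_j=q_j/\epsilon u_j^2$ is meromorphic for $0<\re z<h$. Suppose that $v$ has a pole. Let $z_*$ be the leftmost pole on its horizontal line, say a pole of $v_j$. We use (\ref{V1}) with $z_0=i\im z_*$ and $z=z_*-\tau$, $\tau\downarrow0$. By Lemma \ref{ker}, the off-diagonal part of $K$ gives a bounded contribution. So $p_j$ must have a pole at $z_*$, of some order $l\ge1$. Then
\[
|v_j(z_*-\tau)|\sim c\int_0^\infty s^{-1/2}(\tau+s)^{-l}ds=c'\tau^{1/2-l},\qquad c'>0.
\]
A meromorphic function cannot grow with a half-integer exponent. So there are no poles.
\end{proof}

We also need a quantitative form of the division by $u_j^2$. For $0\le\eta<h$ let
\[
Q(\eta)=1+\sup\{|q(z)|:\ -h_0/2\le\re z\le\eta\}<\infty .
\]

\begin{lemma}\label{division}
Suppose that some $c_{j,n}\neq0$. If $\eta\ge0$, $0<r\le(\eta+h_0)/2$ and $\eta+r<h$, then
\[
\sup_{\re z\le\eta}\log|v(z)|\le\log Q(\eta+r)+C(1+\eta)^3r^{-2}.
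\]
\end{lemma}

\begin{proof}
On $i\R$ we have $|q_j|=|\epsilon||u_j|^3$, and the convolution of $q_j$ with a suitable $L^1$ kernel has constant modulus $|c_{j,n}|>0$. Hence there is $L$ such that every interval of $i\R$ of length $L$ contains a point where $|u_j|\ge c$. This holds for both $j$.

The function $w=\log(\sup|u_j|/|u_j|)$ is nonnegative and superharmonic in the half-plane $\re z>-h_0$. Fix $z$ with $\re z=\eta$, and put $\rho=\eta+h_0$. Let $w_0$ be the minimum of $w$ on the closed disc of center $z$ and radius $\rho/8$. Let $G$ be the Green function of the half-plane, with pole at $z$. By the minimum principle, $w\ge cw_0\min(1,G)$. There is $z'\in i\R$ with $|\im(z'-z)|\le L$ and $w(z')\le C$, and
\[
G(z')=\tfrac12\log\big(1+4h_0\rho|z'-z|^{-2}\big)\ge c/(1+\eta).
\]
Hence $w_0\le C(1+\eta)$.

The mean of $w$ over the disc of radius $5\rho/8$ around the minimum point is at most $w_0$. This disc contains the disc $D$ of center $z$ and radius $r$. So the mean of $w$ over $D$ is at most $C(1+\eta)^3r^{-2}$. Since $\log|v_j|\le\log|q_j|+2w+C$, the sub-mean inequality on $D$ proves the bound on the line $\re z=\eta$. The same estimate shows that $v$ is bounded for $\re z\le\eta$, and the maximum principle concludes the proof.
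\end{proof}

\section{Rigidity of non-radiating solutions}

\begin{theorem}\label{rigid}
Let $\beta$ be a non-radiating solution. Then $\Sp u_1$ and $\Sp u_2$ are compact, and one of the following holds:
\begin{itemize}
\item[{\it i.}] $\Sp\beta\subset[\mu_*,\infty)$;
\item[{\it ii.}] $\beta=e^{-iEt}\varphi+e^{-itH_0}\varphi_0$, where $\varphi$ is a stationary state with frequency $E<\mu_*$ and $\varphi_0\in\mathcal Z$.
\end{itemize}
If $\mu_*=0$, then $\beta=0$ in case {\it i} and $\varphi_0=0$ in case {\it ii}.
\end{theorem}

The main step is to show that $h=\infty$. In Subsections 5.1 and 5.2 we assume that $h<\infty$, and we reach a contradiction.

\subsection{Blow-up on the line of convergence} Let $\ell$ be the line $\re z=h$, and write $\tau=h-\re z$. Infinitely many $c_{j,n}$ are nonzero, so $u_j\not\equiv0$ for both $j$. We call a point of $\ell$ \emph{good} if $u_1u_2\ne0$ there. The other points of $\ell$ form a discrete set.

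Let $0<s_0<h/4$. In (\ref{V1}) and (\ref{V2}) we deform the path so that it passes through $z-s_0$. For $s_0<\re z<h$ we get
\begin{align}
v(z)&=-\int_0^{s_0}K(s)p(z-s)\,ds+R_1(z),\label{L1}\\
p(z)&=-\int_0^{s_0}J(s)v'(z-s)\,ds+R_2(z).\label{L2}
\end{align}
The remainders involve $v$ only on the segment from $z_0$ to $z-s_0$. Hence they are holomorphic for $s_0<\re z<h+s_0$. They do not depend on $z_0$. Choosing $z_0=i\im z$ and using Lemma \ref{division}, we see that they are bounded for $|\re z-h|\le s_0/2$.

\begin{lemma}\label{rate}
There is $C_0$ such that, at every good point $z_*$ and for $j=1,2$,
\[
B_j:=\limsup_{z\to z_*,\ \re z<h}\tau^{1/2}|v_j(z)|\le\frac{C_0}{|u_j(z_*)|}.
\]
\end{lemma}

\begin{proof}
We first show that $B_j<\infty$. Take $s_0$ so small that $|u_1|,|u_2|\ge c$ on the square of center $z_*$ and side $8s_0$. For $h-s_0<\eta<h$ let
\[
d(z)=\eta-\re z-\big(|\im(z-z_*)|-s_0\big)_+,\qquad T=\{d\ge0,\ \re z\ge h-3s_0\}.
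\]
Let the maximum $B$ of $d^{1/2}|v|$ on the trapezoid $T$ be attained at $z$, and write $d=d(z)$. If $\re z\le h-s_0$, then $B$ is bounded independently of $\eta$.

Otherwise, let $0\le s\le s_0$. The disc of center $z-s$ and radius $(d+s)/4$ lies in $T$, and the function $d(\cdot)$ is at least $(d+s)/2$ on it. So $|v'(z-s)|\le CB(d+s)^{-3/2}$, and (\ref{L2}) gives
\[
cB^2/d\le|p(z)|\le CB/d+C .
\]
Again $B$ is bounded independently of $\eta$. Letting $\eta\to h$, we get $|v|\le C\tau^{-1/2}$ near $z_*$.

Now let $B'>B_j$. There is $s_1\in(0,s_0)$ such that $|v_j'(z-s)|\le2^{3/2}B'(\tau+s)^{-3/2}$ for $z$ near $z_*$ and $0\le s\le s_1$. Multiply the $j$-th component of (\ref{L2}) by $\tau$. The remainder $R_2$, the range $s>s_1$, and the bounded matrix $J(s)-2(\pi s)^{-1/2}I$ contribute $O(\tau^{1/2})$. What is left is at most $C_1B'$, with $C_1$ an absolute constant. Hence $|\epsilon|\,|u_j(z_*)|B_j^2\le C_1B_j$.
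\end{proof}

Let $S(\tau)=\sum_n|c_{j,n}|^2e^{2\mu_n(h-\tau)}$, which does not depend on $j$. The gaps between the $\mu_n$ tend to infinity. So (T5) gives, for every interval $I$ and all $\tau>0$,
\begin{equation}\label{ingham}
\tfrac12|I|S(\tau)-C\le\int_I|\Lambda_j(h-\tau+iy)|^2dy\le2|I|S(\tau)+C,
\end{equation}
where $C$ depends on $I$ only through its length.

\begin{lemma}\label{unbounded}
$S(\tau)\to\infty$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Otherwise, by (\ref{ingham}), $\Lambda_j(z)/(z-h-1)$ belongs to the Hardy space $H^2$ of $\re z<h$. It then has finite horizontal limits almost everywhere on $\ell$. So there is a good point $z_*$ such that $v$ is bounded on the segment from $z_0=i\im z_*$ to $z_*$.

Let $z_1=z_*-r$, and let $\Sigma$ be the sector $|z-z_1|<2r$, $|\arg(z-z_1)|<\pi/4$. In $\Sigma$ consider the equation
\[
w(z)=f(z)-\int_{z_0}^{z_1}K(z-s)p(s)\,ds-\int_{z_1}^zK(z-s)\big(\epsilon u_jw_j^2\big)_{j=1,2}(s)\,ds .
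\]
The first two terms on the right are holomorphic in $\Sigma$ and bounded uniformly in $r$. For small $r$, the contraction principle gives a holomorphic solution $w$. By (\ref{V1}) and uniqueness, $w=v$ on the segment $(z_1,z_*)$. So $v$ is regular at $z_*$, and so is $\Lambda_j=\epsilon u_j^2v_j-A_j$. This contradicts (T4).
\end{proof}

The next lemma is an analogue of the non-degeneracy of blow-up of Giga and Kohn \cite{GK}.

\begin{lemma}\label{nondeg}
Let $z_k\in\ell$ converge to a good point, let $\tau_k\downarrow0$, and let $j\in\{1,2\}$. The functions
\[
w_k(\zeta)=\tau_k^{1/2}v_j(z_k+\tau_k\zeta),\qquad\re\zeta<0,
\]
are locally uniformly bounded, and no subsequence converges to zero locally uniformly.
\end{lemma}

\begin{proof}
The bound follows from Lemma \ref{rate}. Suppose that $w_k\to0$ along a subsequence. For $z'\in\ell$ with $|z'-z_k|\le\tau_k$, put $y(\tau)=|v_j(z'-\tau)|$. Fix $s_0$ small. For large $k$ and $\tau\le2s_0$ we have $y(\tau)\le C\tau^{-1/2}$ and $|p(z'-\tau)|\le C/\tau$. Since $K_{12}(s)=O(s)$, (\ref{L1}) gives
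\[
y(\tau)\le C+C\int_0^{s_0}s^{-1/2}y(\tau+s)^2ds,\qquad0<\tau\le s_0 .
\]
For fixed $L\ge2$ we have $y\le\kappa_k\tau_k^{-1/2}$ on $[\tau_k,L\tau_k]$, where $\kappa_k\to0$ uniformly in $z'$.

Suppose that $y\le\kappa\tau_k^{-1/2}$ on some interval $[\tau,\tau_k]$. Splitting the integral at $\tau+s=\tau_k$ and at $\tau+s=L\tau_k$, we get
\[
\tau_k^{1/2}y(\tau)\le C\big(\tau_k^{1/2}+\kappa^2+\kappa_k^2L^{1/2}+L^{-1/2}\big).
\]
Choose $\kappa$ small, then $L$ large, and then $k$ large. The right-hand side and $\kappa_k$ are then both at most $\kappa/2$. By continuity, $y\le\kappa\tau_k^{-1/2}$ on all of $(0,\tau_k]$. So $v_j$, and hence $\Lambda_j$, is bounded on a rectangle with one side on $\ell$. By (\ref{ingham}), $S$ is bounded. This contradicts Lemma \ref{unbounded}.
\end{proof}

\begin{lemma}\label{lower}
We have $S(\tau)=O(1/\tau)$ as $\tau\to0$, and $\inf_\ell|u_j|>0$ for $j=1,2$.
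\end{lemma}

\begin{proof}
By Lemma \ref{rate}, $\limsup\tau^{1/2}|\Lambda_j|\le C_0|\epsilon u_j(z_*)|$ at every good point $z_*$. Applying (\ref{ingham}) to a short interval around $\im z_*$, we get
\[
\limsup_{\tau\to0}\tau S(\tau)\le4C_0^2\epsilon^2|u_j(z_*)|^2 .
\]
This proves the first assertion. It also shows that $\tau S(\tau)\to0$ if $\inf_\ell|u_j|=0$.

In that case take a compact interval $I$ such that $h+iI$ consists of good points. By (\ref{ingham}), the integral of $|v_j|^2$ over the rectangle $[h-2\tau,h-\tau]+iI$ tends to zero with $\tau$. The rectangle contains about $|I|/\tau$ disjoint squares of side $\tau$, and on one of them the integral is $o(\tau)$. After rescaling, we get functions $w_k$ as in Lemma \ref{nondeg} whose $L^2$ norm on a fixed unit square tends to zero. By Montel's theorem $w_k\to0$, a contradiction.
\end{proof}

\subsection{Sums of two squares} We call a set $\mathcal K\subset\Z$ \emph{thin} if
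\[
\sup_m\#\big(\mathcal K\cap(m,m+N]\big)=o(N)\qquad\text{as }N\to\infty .
\]
If every finite subset of $\mathcal K'$ has a translate contained in one fixed thin set, then $\mathcal K'$ is thin.

The set of sums of two squares is thin. Indeed, for each prime $P\equiv3\pmod4$ it omits the $P-1$ nonzero multiples of $P$ modulo $P^2$. The claim follows from the Chinese remainder theorem, since $\prod_P\big(1-(P-1)/P^2\big)=0$.

\begin{lemma}\label{zerofree}
The functions $v_j$ have no zeros for $\re z<h$, and $|v_j|$ is periodic in $\im z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lower}, for small $s_0$ the functions $b_j=1/\epsilon u_j^2$ are bounded and holomorphic for $|\re z-h|<3s_0$. We insert $v_j=b_j(A_j+\Lambda_j)$ in (\ref{L2}). By Lemma \ref{ker},
\[
\int_0^{s_0}J_{jk}(s)e^{-\mu_ns}(\mu_nb_k+b_k')(z-s)\,ds=
\begin{cases}2\sqrt{\mu_n}\,b_j(z)+O(1),&k=j,\\ O(1),&k\ne j,\end{cases}
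\]
uniformly in $n$ and in $|\re z-h|\le s_0/2$. By (\ref{square}), $\Lambda_j^2=\epsilon u_j^3p_j-2A_j\Lambda_j-A_j^2$. Fix $j$, and recall that $|c_{1,n}|=|c_{2,n}|$. For $h-s_0/2<\re z<h$ we obtain
\begin{equation}\label{key}
\Lambda_j^2=W_0+\sum_nc_{j,n}e^{\mu_nz}\big(-2\sqrt{\mu_n}\,u_j+W_n\big),
\end{equation}
where $W_0$ and the $W_n$ are holomorphic and uniformly bounded for $|\re z-h|<s_0/2$.

Put $C_n=c_{j,n}e^{\mu_nh}$. Lemma \ref{lower}, with $\tau=1/\mu_n$, gives $C_n=O(n)$. By Lemma \ref{unbounded}, $|C_n|\ge1/n$ for all $n$ in an infinite set $\mathcal N$. The first bound shows that $\Lambda_j^2$ and $v_j$ have boundary values on $\ell$, which are tempered distributions in $y=\im z$. Their spectra lie in $\{\mu_l+\mu_m:\mu_l,\mu_m>0\}$ and in $-\Sp u_j$ respectively.

We claim that, as $n\to\infty$ in $\mathcal N$,
\begin{equation}\label{limits}
\frac{e^{-i\mu_ny}\Lambda_j^2(h+iy)}{-2\sqrt{\mu_n}\,C_n}\to u_j(h+iy),\qquad
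\frac{e^{-i\mu_ny}v_j(h+iy)}{C_n}\to b_j(h+iy)
\end{equation}
as tempered distributions. To see this, test (\ref{key}) and $v_j=b_j(A_j+\Lambda_j)$ against $e^{-i\mu_ny}$ times a Schwartz function. For $l\ne n$ we have $|\mu_l-\mu_n|\ge c(l+n)$. Integration by parts shows that all the terms except the $n$-th contribute in total $O(n^{-N})$, for every $N$. This proves (\ref{limits}).

Let $E\in\Sp u_j$, so that $E\le0$. By the first limit, for $n\in\mathcal N$ there are indices $l\ge m$, with $\mu_m>0$, such that $\mu_l+\mu_m-\mu_n\to E$. The positive $\mu_m$ are bounded away from zero, so $l<n$ for large $n$. Hence $\mu_m\ge\mu_n-\mu_{n-1}+E-o(1)\to\infty$. Now (\ref{mu}) gives
\[
\nu(l^2+m^2-n^2)+\bar V\to E .
\]
Thus $E=\bar V+\nu k$ with $k\in\Z$, and $n^2+k$ is a sum of two squares for all large $n\in\mathcal N$. Therefore $\Sp u_j=\bar V+\nu\mathcal K$, with $\mathcal K$ thin.

Next, let $E'$ belong to the spectrum of $b_j$ on $\ell$. By the second limit, the distance of $E'+\mu_n$ from $-\bar V-\nu\mathcal K$ tends to zero. So $E'=-2\bar V+\nu k'$ with $k'\in\Z$, and $n^2+k'\in-\mathcal K$ for all large $n\in\mathcal N$. These integers $k'$ also form a thin set.

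It follows that $e^{2\bar Vz}b_j(z)$ is a function of $w=e^{\nu z}$, meromorphic for $|w|>e^{-\nu h}$. Its Laurent series on the circle $|w|=e^{\nu h}$ has a thin set of exponents. Apply (T4) to each half of this series. A meromorphic function cannot be singular on a whole circle, so the series converges for all $|w|>e^{-\nu h}$. Thus $b_j$ has no poles. This means that $u_j$ has no zeros for $\re z>-h$, and $|u_j|$ is periodic in $\im z$. The lemma follows by reflection.
\end{proof}

We can now reach the contradiction. The function $\log|v_j|$ is harmonic and periodic in $\im z$. So its mean over a period is affine in $\re z$, and it stays bounded as $\re z\to h$. Hence there are $\tau_k\downarrow0$ and a convergent sequence $z_k\in\ell$ such that $|v_j(z_k-\tau_k)|\le C$. By Lemma \ref{lower}, the limit of $z_k$ is good. The functions $w_k$ of Lemma \ref{nondeg} have no zeros, and $w_k(-1)\to0$. By Hurwitz's theorem a subsequence converges to zero, which contradicts Lemma \ref{nondeg}. Therefore $h=\infty$, and $v$ is entire.

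\subsection{Compactness of the spectrum}

\begin{lemma}\label{compact}
The spectra of $u_1$ and $u_2$ are compact.
\end{lemma}

\begin{proof}
It suffices to prove that $Q(\eta)\le Ce^{C\eta}$. Indeed, $v_j$ is then either zero or the quotient of $e^{-Cz}q_j$ and $\epsilon e^{-Cz}u_j^2$, which are bounded for $\re z>0$. So (T3) applies.

The bound is clear if all the $c_{j,n}$ vanish. Otherwise let $y=\log Q$, $\eta\ge1$ and $0<r\le\eta/4$. For $\re z=\eta$, formula (\ref{V2}) with $z_0=i\im z$ and Cauchy's estimate give
\[
|p(z)|\le Cr^{-1}e^{C\eta}\Big(1+\sup_{\re z'\le\eta+r}|v(z')|\Big).
\]
By (\ref{square}), $|q|^2\le C|p|$. The maximum principle and Lemma \ref{division} now give
\[
2y(\eta)\le y(\eta+2r)+C_2\eta^3r^{-2}.
\]

We conclude as in Borel's growth lemma. Suppose that $Y=y(\eta)/\eta\ge200\,C_2$, and take $r=\eta(2C_2/Y)^{1/2}\le\eta/10$. At $\eta'=\eta+2r$ we have $y(\eta')\ge\frac32y(\eta)$, and so $y(\eta')/\eta'\ge\frac54Y$. Iterating, we get points $\eta_k$ with $y(\eta_k)\to\infty$ and $\eta_{k+1}/\eta_k\le1+C(4/5)^{k/2}$. These points are bounded, which is impossible because $Q$ is finite. Hence $y(\eta)\le200\,C_2\eta$.
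\end{proof}

\subsection{End of the proof of Theorem \ref{rigid}} By the equation, $\Sp u_j$ and $\Sp q_j$ are contained in $\Sp\beta$. If $\chi(D)u=0$, then $\chi(D)\beta$ evolves under $H_D$. Therefore
\begin{equation}\label{incl}
\Sp\beta\subset\Sp u_1\cup\Sp u_2\cup\sigma(H_D).
\end{equation}
We also know that $\Sp\beta\cap(0,\infty)\subset\{\mu_n\}$.

Suppose that case {\it i} fails. Then $E=\inf\Sp\beta$ is finite and $E<\mu_*$. By (\ref{incl}) and symmetry we may assume that $E\in\Sp u_1$. Let $[E,E+\Delta]$ be the convex hull of $\Sp u_1$. By (T2), $\inf\Sp q_1=E-\Delta$. Hence $\Delta=0$, and both $u_1$ and $q_1$ have spectrum $\{E\}$.

Let $E_1,\dots,E_m\in[\mu_*,0)$ be the eigenvalues, if any, of $H_D$ on $(-\infty,-a)$. Let the support of $\chi$ avoid $E,E_1,\dots,E_m$, and put $b=\chi(D)\beta$. On $(-\infty,-a)$ the function $b$ evolves under $H_D$. Its spectrum there lies in $(-\infty,0]$ and contains no eigenvalue, so $b=0$ for $x\le-a$. Since $\chi(D)q_1=0$, we have $b_{xx}=(V-i\partial_t)b$ for all $x<a$. Bernstein's inequality gives $\sup_t|\partial_tb(t,x)|\le C\sup_t|b(t,x)|$. Gronwall's lemma in $x$ then gives $b=0$ for $x\le a$. Hence $\Sp u_2\subset\{E,E_1,\dots,E_m\}$.

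By (\ref{incl}), the negative part of $\Sp\beta$ is finite. The component of $\beta$ with frequency $E_l$ is an $L^2$ solution of $-w''+Vw=E_lw$ on $(a,\infty)$. Since $V$ is even, it is proportional there to a Dirichlet eigenfunction, so it vanishes at $a$. Thus $\Sp u_2\subset\{E\}$.

It follows that the component $e^{-iEt}\varphi$ of $\beta$ is itself a solution. The difference $\beta-e^{-iEt}\varphi$ evolves under $H_0$, vanishes at $\pm a$, and has countable spectrum. So it is a sum of eigenmodes, each of which vanishes at $\pm a$. This is case {\it ii}.

Finally, let $\mu_*=0$, so that $\mathcal Z=\{0\}$. In case {\it i}, $\beta$ is independent of $t$ for $|x|\ge a$. There it is an $L^2$ solution of $-w''+Vw=0$, and so it vanishes. Then $\beta$ evolves under $H_0$, with a countable spectrum contained in $[0,\infty)$. Hence $\beta=0$. \qed

\begin{remark}\label{example}
If $\mu_*<0$, case {\it i} may contain solutions which oscillate forever. So the alternatives in Hypothesis \ref{h2} cannot simply be dropped. The following example is modelled on the multifrequency waves of \cite{KK2}.

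Let $a=\pi/2$, with $V=-7$ on $[-a,a]$ and $V=0$ elsewhere. Then $\mu_1=-6$ and $\mu_3=2$. Take $E_1=-10/3$ and $E_2=-2/3$, so that $2E_1-E_2=\mu_1$ and $2E_2-E_1=\mu_3$. Let $w_l\in H^1$ be the even function with $w_l(a)=1$ and $(H_0-E_l)w_l=(\gamma+k_l)(\delta_1+\delta_2)$; the number $k_l$ does not depend on $\gamma$. If $-\gamma/\epsilon$ is large, there are $\alpha_1,\alpha_2>0$ such that
\[
\gamma+k_1+\epsilon(\alpha_1^2+2\alpha_2^2)=0,\qquad\gamma+k_2+\epsilon(2\alpha_1^2+\alpha_2^2)=0 .
\]
Then
\[
\alpha_1e^{-iE_1t}w_1+\alpha_2e^{-iE_2t}w_2+\big(\alpha_3e^{6it}\cos x+\alpha_4e^{-2it}\cos3x\big)\mathbf 1_{[-a,a]}(x)
\]
solves (\ref{eq}), provided that $\alpha_3$ and $\alpha_4$ are chosen so that the jumps of the derivative balance the two remaining terms of the nonlinearity.
\end{remark}

\section{Relaxation to a stationary state}

Let $U(t)=e^{it\partial_x^2}$. Our main result is the following.

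\begin{theorem}\label{main}
Let $\epsilon\ne0$, and let Hypotheses \ref{h1} and \ref{h2} hold. There exist a stationary state $\varphi$, a function $\psi_+\in H^1$ and a real function $\theta(t)$ such that
\[
\psi(t)=e^{i\theta(t)}\varphi+U(t)\psi_++r(t),\qquad\lim_{t\to+\infty}\big(\|\partial_xr(t)\|+\|r(t)\|_{L^p}\big)=0
\]
for every $p\in(2,\infty]$. Moreover $\En(\psi^0)=\En(\varphi)+\|\psi_+'\|^2$. Under Hypothesis \ref{h2}-{\it ii}, $\varphi\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1: limit trajectories are stationary.} Let $\beta$ be as in Lemma \ref{limit}. We claim that $\beta=e^{-iEt}\varphi$ with $E<\mu_*$, where $\varphi=0$ is allowed. If $\mu_*=0$, this is Theorem \ref{rigid}.

Assume Hypothesis \ref{h2}-{\it ii}. The functional $\Ch$ is weakly lower semicontinuous on $H^1$, and $\mu_*\le0$. Hence $\Ch(\beta(t))\le\mu_*\|\beta(t)\|^2-c$ for all $t$. In particular $\beta\ne0$. Suppose that $\Sp\beta\subset[\mu_*,\infty)$. Let $\rho\ne0$ be a real Schwartz function with spectrum in $[-\kappa,\kappa]$. By the equation and Plancherel's theorem,
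\[
\int\rho^2\Ch(\beta)\,dt=\re\int\langle\rho\beta,i\partial_t(\rho\beta)\rangle\,dt\ge(\mu_*-\kappa)\int\rho^2\|\beta\|^2dt .
\]
For small $\kappa$ this is a contradiction. So case {\it ii} of Theorem \ref{rigid} holds.

The component in $\mathcal Z$ of any solution evolves linearly, with frequencies at least $\mu_*$. This shows that $\psi(t)$, $\beta(t)$ and $\varphi$ are all orthogonal to $\mathcal Z$. Hence $\varphi_0=0$.

\smallskip
\emph{Step 2: the free wave.} We write the equation as $i\dot\psi=-\psi_{xx}+G(t)$. The measures $G(t)$ are uniformly bounded and supported in a fixed interval $[-R,R]$. If $\hat f\in C_c^\infty(\R\setminus\{0\})$, then $U(t)f$ decays rapidly on $[-R,R]$, so $\langle U(t)f,\psi(t)\rangle$ converges. By density, $U(-t)\psi(t)$ has a weak limit $\psi_+$ in $H^1$.

We now split into incoming and outgoing waves, as in \cite{En,Ta}. Let $P_\pm$ be the Fourier multiplier in $x$ with symbol $ik\,\vartheta(\pm k/\kappa)$, where $\vartheta$ is as in Lemma \ref{strip}. On $L^2$, the operator $\partial_x-P_+-P_-$ has norm $O(\kappa)$. By non-stationary phase, the convolution kernels of $P_-U(s)$ for $s\ge0$ and of $P_+U(s)$ for $s\le0$ are bounded by $C_\kappa(x+|s|)^{-3}$ for $x\ge1$. We use Duhamel's formula from time $0$ for $P_-$, and from a time $T\to+\infty$ for $P_+$. For $x\ge R+1$ this gives
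\[
\big|P_-\big(\psi(t)-U(t)\psi^0\big)(x)\big|+\big|P_+\big(\psi(t)-U(t)\psi_+\big)(x)\big|\le C_\kappa(x-R)^{-2}.
\]
Also $P_-U(t)(\psi^0-\psi_+)\to0$ in $L^2(0,\infty)$, because this wave moves to the left. The left half-line is treated in the same way. Since $\kappa$ is arbitrary,
\begin{equation}\label{ext}
\lim_{R'\to\infty}\ \limsup_{t\to+\infty}\ \big\|\partial_x\big(\psi(t)-U(t)\psi_+\big)\big\|_{L^2(|x|>R')}=0 .
\end{equation}

\smallskip
\emph{Step 3: the energy identity.} Let $\psi(t_k+s)\to e^{-iEs}\varphi$ as in Step 1, and put
\[
r_k(s)=\psi(t_k+s)-e^{-iEs}\varphi-U(t_k+s)\psi_+,\qquad0\le s\le1 .
\]
Then $i\partial_sr_k=-\partial_x^2r_k+G_k$. The source $G_k$ is a combination of $V$, $\delta_1$ and $\delta_2$, with coefficients that tend to zero uniformly.

We use the local smoothing estimates of \cite{KPV}. The inhomogeneous one is
\[
\Big\|\partial_x\int_0^sU(s-s')G(s')\,ds'\Big\|_{L^\infty_xL^2_s}\le C\|G\|_{L^1_xL^2_s},
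\]
and it extends to point masses in $x$ by approximation. It shows that the derivative of the Duhamel part of $r_k$ tends to zero in $L^2(0,1;L^2_{loc})$. The homogeneous one shows that the free part $U(s)r_k(0)$ is bounded in $L^2(0,1;H^{3/2}_{loc})$. The free part also tends to zero in $L^2(0,1;L^2_{loc})$, because $r_k(0)\to0$ weakly in $H^1$. By interpolation it tends to zero in $L^2(0,1;H^1_{loc})$. Together with (\ref{ext}), this gives $\int_0^1\|\partial_xr_k(s)\|^2ds\to0$.

On the other hand, $r_k(s)$, $e^{-iEs}\varphi$ and $U(t_k+s)\psi_+$ are asymptotically orthogonal in $\dot H^1$. The other terms of $\En$ are weakly continuous. So, for each $s$,
\[
\|\partial_xr_k(s)\|^2\to\En(\psi^0)-\En(\varphi)-\|\psi_+'\|^2 .
\]
This limit does not depend on $s$, and therefore it is zero. Thus $\|\partial_xr_k(0)\|\to0$, and all the weak limit points of $\psi(t)$ have the same energy.

\smallskip
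\emph{Step 4: uniqueness of the limit.} We show that the stationary states with $E<\mu_*$ and a given energy form countably many phase orbits.

For $E<\mu_*$ and $\xi\in\C^2$ there is a unique $\varphi\in H^1$ with $\varphi(x_j)=\xi_j$ which solves $H_0\varphi=E\varphi$ away from $\pm a$. It satisfies
\[
(H_0-E)\varphi=\sum_j(N(E)\xi)_j\delta_j,\qquad N=\begin{pmatrix}n_0&-n_1\\-n_1&n_0\end{pmatrix},\qquad\|\varphi\|^2=-\langle\xi,N'(E)\xi\rangle,
\]
where $n_0$ and $n_1$ are real analytic and $n_1\ne0$. It is stationary if and only if $(N\xi)_j+\epsilon|\xi_j|^2\xi_j=0$ for both $j$. This forces $\xi$ to be real up to a phase. A real solution $\xi\ne0$ satisfies either
\[
\xi_2=\pm\xi_1,\quad\epsilon\xi_1^2=-(n_0\mp n_1),\qquad\text{or}\qquad\epsilon(\xi_1^2+\xi_2^2)=-n_0,\quad\epsilon\xi_1\xi_2=-n_1 .
\]
So there are finitely many orbits for each $E$. In the respective cases put
\[
F=-(n_0\mp n_1)^2/\epsilon,\qquad F=-(n_0^2-2n_1^2)/2\epsilon .
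\]
Substitution gives $\En(\varphi)-E\|\varphi\|^2=F(E)$ and $\|\varphi\|^2=-F'(E)$. Hence $\En(\varphi)=F-EF'$. If this function took the same value for uncountably many $E$, then $F$ would be affine.

Now continue $n_0$ and $n_1$ to the upper half-plane, and let $E$ approach some $\mu_n>0$. The contribution of the half-lines to $n_0$ stays bounded, since the Jost solutions have no zeros for $E>0$. The contributions of $(-a,a)$ to $n_0$ and $n_1$ have simple poles. Their residues are equal up to a sign, which alternates with the parity of the trapped mode. So each of the three functions $F$ is unbounded near some $\mu_n$, and none of them is affine. This proves the countability.

The set of weak limit points of $\psi(t)$ is connected in the weak topology. For fixed $x,y$, the function $\varphi\mapsto\varphi(x)\overline{\varphi(y)}$ is continuous on this set and takes countably many values, so it is constant. Hence all the limit points lie on one phase orbit $\{e^{i\theta}\varphi\}$. Choose $\theta(t)$ so as to minimize $\|\partial_xr(t)\|$. By Step 3 this norm tends to zero. Since $r(t)$ is bounded in $L^2$, the Gagliardo--Nirenberg inequality gives the convergence in $L^p$.
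\end{proof}

\begin{remark}
For the double delta well, Theorems \ref{exist} and \ref{main} cover all data in $H^1$ if $\epsilon>0$, and all data with $|\epsilon|\,\|\psi^0\|^2<1$ if $\epsilon<0$. We do not claim that $\|r(t)\|\to0$: the proof does not exclude that some mass spreads with zero asymptotic velocity.
\end{remark}

\section{Destruction of the beating motion for arbitrarily weak nonlinearity}

We return to (\ref{intro}), with $g=\delta_{-a}+\delta_a$. Let $V$ be smooth and even. Assume that it attains its minimum $V_{min}$ exactly at $\pm a$, that $V''(a)>0$, and that $V$ is equal to a constant $V_\infty$ outside a compact set. Let $\varphi_{1,2}$ be the eigenvectors associated with the two lowest eigenvalues $\lambda_{1,2}$ of $H_0$. As in \cite{S}, the motion is observed through the center of mass
\[
\langle X\rangle^t=\int X(x)|\psi(t,x)|^2dx,
\]
where $X\in L^2$ is bounded, continuous and odd. For $\epsilon=0$ and $\psi^0$ in the span of $\varphi_1$ and $\varphi_2$, this is a periodic function of $t$.

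\begin{theorem}\label{beat}
There are $\hbar^\star,c_0,C>0$, depending only on $V$ and $m$, with the following property. Let $\hbar\in(0,\hbar^\star]$ and $0<|\epsilon|\le c_0\hbar^2$, and let $\psi^0$ be any normalized combination of $\varphi_1$ and $\varphi_2$. Then the solution is global, and there are a stationary state $\varphi$ and a real function $\theta(t)$ such that
\[
\|\varphi\|^2\ge1-C\hbar,\qquad\lim_{t\to+\infty}\|\psi(t)-e^{i\theta(t)}\varphi\|_\infty=0 .
\]
In particular the beating motion dies out:
\[
\lim_{t\to+\infty}\langle X\rangle^t=\int X(x)|\varphi(x)|^2dx .
\]
\end{theorem}

\begin{proof}
Subtracting $V_\infty$, dividing by $\hbar^2/2m$ and rescaling time, we reduce the equation to (\ref{eq}), with Hypothesis \ref{h1} satisfied. We check Hypothesis \ref{h2}-{\it ii} in the original units. In this proof the constants do not depend on $\hbar$, $\epsilon$ or $\psi^0$.

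The function $\varphi_1$ has no zeros, and $\varphi_2$ vanishes only at the origin. So $\psi^0\perp\mathcal Z$. Let $e_0=\frac12\sqrt{V''(a)/m}$. The harmonic approximation \cite{Si} gives
\[
\lambda_{1,2}=V_{min}+e_0\hbar+o(\hbar),\qquad\mu_*=V_{min}+3e_0\hbar+o(\hbar),
\]
because a Dirichlet condition at the bottom of a well selects the odd states of the oscillator.

We have $\|\partial_x\psi^0\|^2\le C/\hbar$ and $\sum_j|\psi(x_j)|^4\le2\|\partial_x\psi\|^2$. For small $c_0$, energy conservation therefore gives $\|\partial_x\psi(t)\|^2\le C/\hbar$ for all $t$. So the solution is global, and
\[
\sup_t\Ch(\psi(t))\le\lambda_2+C|\epsilon|/\hbar<\mu_*
\]
if $c_0$ and $\hbar^\star$ are small. Hence Theorem \ref{main} applies. The free wave tends to zero in $L^4$ and in $L^\infty$, and the two limits follow.

Finally, we apply weak lower semicontinuity to $\Ch-V_\infty\|\cdot\|^2$. For small $c_0$ it gives
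\[
(V_{min}-V_\infty)\|\varphi\|^2\le\Ch(\varphi)-V_\infty\|\varphi\|^2\le\mu_*-V_\infty .
\]
Since $\mu_*=V_{min}+O(\hbar)$, we obtain $\|\varphi\|^2\ge1-C\hbar$.
\end{proof}

\begin{remark}
The range of $\epsilon$ in Theorem \ref{beat} contains the whole regime of \cite{S}, where the nonlinearity is at most comparable with the exponentially small splitting. If our equation is projected on the two single-well states and their overlap is neglected, one finds the two-level system of \cite{S}, with another value of the coupling constant. Theorem \ref{beat} shows that, in this model, both the tunneling and the self-trapped oscillations of that system are transient. Almost all of the mass remains bound, and its density comes to rest.
\end{remark}

\end{document}
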